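\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ih}{\widehat{\mathfrak{I}}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Th}{\Theta^3_{\Z}}
\newcommand{\TSF}{\Theta_{\mathit{SF}}}
\newcommand{\TAR}{\Theta_{\mathit{AR}}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\title[Homology cobordism modulo Seifert spaces]{A splitting principle for almost local equivalence and homology cobordism modulo Seifert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quotient of the three-dimensional homology cobordism group by the subgroup generated by Seifert fibered spaces has a direct summand isomorphic to $\Z^\infty$. To do so, we show that the almost local equivalence group of involutive Heegaard Floer homology splits as an infinite direct sum. The splitting comes from decomposing complexes equivariantly over the truncated rings $\F[U]/(U^{L+1})$. It produces a doubly indexed family of integer-valued homology cobordism homomorphisms, and those off the diagonal vanish on every Seifert fibered homology sphere.
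\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{homology cobordism group} $\Th$ consists of oriented integer homology $3$-spheres up to smooth homology cobordism, with connected sum as the operation. Furuta \cite{Fur} and Fintushel--Stern \cite{FS} found a $\Z^\infty$ subgroup of $\Th$, and Fr{\o}yshov \cite{Fro} found a $\Z$ summand. Here and below, $\Z^\infty$ is the free abelian group of countably infinite rank.

\emph{Involutive Heegaard Floer homology}, due to Hendricks and Manolescu \cite{HM}, equips the complex $CF^-(Y)$ with a homotopy involution $\iota$. Hendricks, Manolescu and Zemke \cite{HMZ} showed that the pair $(CF^-(Y),\iota)$, taken up to local equivalence, is additive under connected sum and invariant under homology cobordism.

\emph{Almost local equivalence} is a coarser relation, introduced by Dai, Hom, Stoffregen and Truong \cite{DHST}, in which $\iota$ is only remembered modulo $U$. It gives a homomorphism
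\[
\hh:\Th\to\Ih
\]
to a group whose elements can be listed, although its group law is hard to describe. Those authors constructed homomorphisms $\phi_j:\Ih\to\Z$ for $j\geq1$ and used them to find a $\Z^\infty$ summand of $\Th$. Rostovtsev \cite{Ros} later constructed one further homomorphism.

\subsection{Seifert spaces and homology cobordism}

All of the subgroups and summands just mentioned are generated by Seifert fibered spaces. Let $\TSF\subset\Th$ be the subgroup generated by all Seifert fibered homology spheres. Hendricks, Hom, Stoffregen and Zemke proved that $\TSF\neq\Th$ \cite{HHSZ1}. They then proved in \cite{HHSZ2} that the manifolds
\begin{equation}\label{eq:Yn}
Y_n=S^3_{+1}\bigl(T_{2,3}\,\#\,{-2T_{2n,2n+1}}\,\#\,T_{2n,4n+1}\bigr),\qquad n\geq3\text{ odd},
\end{equation}
span a $\Z^\infty$ \emph{subgroup} of $\Th/\TSF$.

This left open whether $\Th/\TSF$ has a $\Z^\infty$ \emph{summand}; see the survey \cite{Sav}. A summand requires infinitely many independent integer-valued homomorphisms which vanish on all Seifert spaces. The $\phi_j$ cannot supply these, because they are already linearly independent on $\TSF$. Our first result answers the question. It also covers the subgroup $\TAR\supset\TSF$ generated by the almost rational plumbed homology spheres of \cite{Nem}.

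\begin{thm}\label{thm:main}
The manifolds $Y_n$, for odd $n\geq3$, form a basis of a direct summand of $\Th/\TSF$ isomorphic to $\Z^\infty$. The same holds in $\Th/\TAR$.
\end{thm}

\subsection{The splitting principle}

Each class in $\Ih$ has a unique representative of the form $C(a_1,b_1,\dots,a_n,b_n)$, called a \emph{standard complex}. Here the $a_i$ are signs and the $b_i$ are nonzero integers; see Section~\ref{sec:standard}. The homomorphism $\phi_j$ is the number of $b_i$ equal to $j$ minus the number equal to $-j$. We will extract additive information from the \emph{order} of the $b_i$ as well.

\begin{defn}\label{def:r}
Let $L\geq0$ and let $S=C(a_1,b_1,\dots,a_n,b_n)$. Let $k$ be the largest index with $|b_k|>L$, or $k=0$ if there is none. Define
\[
r_L(S)=C(a_{k+1},b_{k+1},\dots,a_n,b_n).
\]
For $L\geq1$, let $\Ih_L\subset\Ih$ consist of $0$ and the standard complexes with $|b_n|=\max_i|b_i|=L$.
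\end{defn}

Thus $r_L$ keeps the longest final segment in which every $|b_i|$ is at most $L$. We deduce Theorem~\ref{thm:main} from the following two results.

\begin{thm}\label{thm:splitting}
Each $r_L:\Ih\to\Ih$ is a homomorphism. Each $\Ih_L$ is a subgroup, and
\[
\Ih=\bigoplus_{L\geq1}\Ih_L,
\]
with projection onto $\Ih_L$ given by $r_L-r_{L-1}$.
\end{thm}

\begin{thm}\label{thm:homs}
For $1\leq j\leq L$, the function
\begin{align*}
\psi_{j,L}\bigl(C(a_1,b_1,\dots,a_n,b_n)\bigr)
={}&\#\{i: b_i=j,\ \max_{l\geq i}|b_l|=L\}\\
&-\#\{i: b_i=-j,\ \max_{l\geq i}|b_l|=L\}
\end{align*}
is a homomorphism $\Ih\to\Z$. These homomorphisms have the following properties.
\begin{enumerate}
\item $\phi_j=\sum_{L\geq j}\psi_{j,L}$.
\item Together they define a surjection $\Ih\to\bigoplus_{1\leq j\leq L}\Z$.
\item If $j<L$, then $\psi_{j,L}\circ\hh$ vanishes on $\TAR$, and hence on $\TSF$.
\end{enumerate}
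\end{thm}

\subsection{A further application}

The new homomorphisms also find a summand of $\Th$ itself which is missed by the $\phi_j$ and by the Ozsv\'ath--Szab\'o correction term $d$ \cite{OS}.

\begin{thm}\label{thm:kernel}
The group $\Th$ has a $\Z^\infty$ summand which meets $\TAR$ trivially, and on which $d$ and every $\phi_j\circ\hh$ vanish.
\end{thm}

\subsection{Structural overview}

Our strategy has parallels with the invariant splitting principles of Guth and Kang \cite{GK}. They regard an equivariant splitting as a projection in an endomorphism ring, and obtain honest projections by taking high powers. They use this to pass splittings between two Floer invariants, and to lift summands from the torus algebra to its extension. Satellite operations can then be computed one summand at a time. We use their projection argument in studying a different operation, the truncation $C\mapsto C/U^{L+1}C$.

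Truncation commutes with tensor products. It also breaks a standard complex into equivariant summands, one of which comes from $r_L(S)$. The difficulty is that almost local maps are defined by inverting $U$, which makes no use of anything that survives truncation. There are two steps in getting around this.

First, a standard complex has a second invariant of rank one, the homology of $\omega=1+\iota$ on $C/UC$. This invariant is unchanged by truncation. In Section~\ref{sec:projections}, we show that an equivariant projection preserves it exactly when it preserves the $U$-localized homology. Almost local equivalence can therefore be tested without inverting $U$.

Second, in Section~\ref{sec:truncation}, we show that maps between truncated complexes lift to $\F[U]$, provided that $U^L$ annihilates the torsion in homology. Theorems~\ref{thm:splitting} and~\ref{thm:homs} follow. We prove Theorems~\ref{thm:main} and~\ref{thm:kernel} in Section~\ref{sec:application}.

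\subsection*{Notation}
We write $\F=\Z/2$ and give $U$ degree $-2$. For a module $C$ over $\F[U]$, we write $\widehat C=C/UC$, and $\widehat f$ denotes the reduction of a map $f$ modulo $U$. The symbol $\approx$ is reserved for Definition~\ref{def:omegaequiv}.

\subsection*{Relation to earlier work}
The manifolds $Y_n$, the computation of $\hh(Y_n)$, and their linear independence modulo $\TSF$ are due to \cite{HHSZ2}. The new contribution is Theorem~\ref{thm:splitting} and the homomorphisms it yields. Lemma~\ref{lem:projection} is the argument of \cite[Section 4.4]{GK}. Splittings obtained from self-local equivalences appear earlier, in the connected Floer homology of Hendricks, Hom and Lidman \cite{HHL}. The grading of the last generator of a standard complex is already used in \cite{DHST}, and Truong \cite{Tru} used truncated coefficient rings to define knot concordance invariants.

\section{Background}\label{sec:background}

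In this section, we recall the definitions we need and state the three results, Theorems~\ref{thm:DHST}, \ref{thm:SF} and~\ref{thm:HHSZ}, that we take from the literature.

\subsection{Almost $\iota$-complexes}

An \emph{almost $\iota$-complex} is a finitely generated, free, $\Z$-graded chain complex $C$ over $\F[U]$ with $U^{-1}H_*(C)\cong\F[U,U^{-1}]$, together with a degree-preserving $\F[U]$-linear map $\iota:C\to C$. We require that $\widehat\iota$ be a chain map on $\widehat C$ whose square is homotopic to the identity. We always shift the grading so that
\begin{equation}\label{eq:normal}
H_*(C)/\text{torsion}\cong\F[U]\quad\text{is generated in degree }0.
\end{equation}
For the complex of a homology sphere, this forgets only the $d$-invariant.

An \emph{almost local map} is a degree-preserving $\F[U]$-linear chain map $f:C\to C'$ which induces an isomorphism on $U^{-1}H_*$, and for which $\widehat f\,\widehat\iota$ is homotopic to $\widehat\iota\,'\widehat f$. Two complexes are \emph{almost locally equivalent} if there are almost local maps in both directions.

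A complex is \emph{reduced} if $\partial C\subset UC$. In that case $\widehat C$ has zero differential, so homotopic maps on $\widehat C$ are equal. Writing $\omega=1+\widehat\iota$, the conditions on $\iota$ and $f$ for reduced complexes become
\[
\omega^2=0,\qquad \widehat f\omega=\omega'\widehat f.
\]

\subsection{Standard complexes}\label{sec:standard}

Let $n\geq0$, let $a_i\in\{+,-\}$, and let $b_i\in\Z\setminus\{0\}$. The standard complex $C(a_1,b_1,\dots,a_n,b_n)$ has basis $T_0,\dots,T_{2n}$, with
\begin{align*}
\omega T_{2i-1}&=T_{2i-2}&&\text{if }a_i=+,&
\omega T_{2i-2}&=T_{2i-1}&&\text{if }a_i=-,\\
\partial T_{2i}&=U^{b_i}T_{2i-1}&&\text{if }b_i>0,&
\partial T_{2i-1}&=U^{-b_i}T_{2i}&&\text{if }b_i<0.
\end{align*}
All other values of $\omega$ and $\partial$ on the basis are zero. The grading is fixed by placing $T_0$ in degree $0$. Standard complexes are reduced.

\begin{thm}[{\cite[Sections 3--7]{DHST}}]\label{thm:DHST}
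\leavevmode
\begin{enumerate}
\item Almost local equivalence classes form an abelian group $\Ih$ under $(C,\iota)\otimes(C',\iota')=(C\otimes_{\F[U]}C',\iota\otimes\iota')$. The assignment $Y\mapsto(CF^-(Y),\iota)$ defines a homomorphism $\hh:\Th\to\Ih$.
\item Each class contains exactly one standard complex. The identity is the standard complex with $n=0$.
\item For each $j\geq1$, the function $\phi_j=\#\{i:b_i=j\}-\#\{i:b_i=-j\}$ is a homomorphism $\Ih\to\Z$.
\end{enumerate}
\end{thm}

We identify elements of $\Ih$ with their standard representatives.

\subsection{The invariants of some homology spheres}

For $i\geq1$, let $X_i=C(-,i)$. This complex has $\omega T_0=T_1$ and $\partial T_2=U^iT_1$.

\begin{thm}[{\cite[Theorem 1.1]{DS}, \cite[Section 8]{DHST}}]\label{thm:SF}
Both $\hh(\TSF)$ and $\hh(\TAR)$ equal the subgroup of $\Ih$ generated by the $X_i$.
\end{thm}

\begin{thm}[{\cite[Section 3]{HHSZ2}}]\label{thm:HHSZ}
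For odd $n\geq3$, the manifold $Y_n$ of \eqref{eq:Yn} satisfies
\[
\hh(Y_n)=C(+,-1,+,-(n-1)).
\]
\end{thm}

Explicitly, this is the complex with $\omega T_1=T_0$, $\partial T_1=UT_2$, $\omega T_3=T_2$ and $\partial T_3=U^{n-1}T_4$.

\section{Projections and $\omega$-homology}\label{sec:projections}

The goal of this section is Corollary~\ref{cor:equiv}, which describes almost local equivalence without inverting $U$.

\subsection{$\omega$-complexes}

Let $R$ be either $\F[U]$ or $R_L=\F[U]/(U^{L+1})$, where $L\geq0$.

\begin{defn}
An \emph{$\omega$-complex} over $R$ is a finitely generated, free, $\Z$-graded chain complex $C$ over $R$ with $\partial C\subset UC$, together with a degree-preserving endomorphism $\omega$ of $\widehat C$ satisfying $\omega^2=0$. A \emph{morphism} is a homogeneous $R$-linear chain map $f$, of any degree, such that $\widehat f$ commutes with $\omega$. The \emph{$\omega$-homology} of $C$ is the graded vector space
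\[
H_\omega(C)=\ker\omega/\im\omega.
\]
\end{defn}

We give $C\otimes_RC'$ the endomorphism $\omega\otimes1+1\otimes\omega'+\omega\otimes\omega'$. This corresponds to the diagonal action of the involutions $1+\omega$ and $1+\omega'$, as in Theorem~\ref{thm:DHST}(1).

\begin{lem}\label{lem:kunneth}
The map $[x]\otimes[y]\mapsto[x\otimes y]$ is a natural isomorphism
\[
H_\omega(C)\otimes H_\omega(C')\to H_\omega(C\otimes C').
\]
\end{lem}
\begin{proof}
The formula for $\omega$ on the tensor product shows that the map is well defined, and naturality is clear. As modules over the group ring $\F[\Z/2]=\F[\omega]/(\omega^2)$, both $\widehat C$ and $\widehat{C'}$ are direct sums of trivial and free modules. The claim holds for two trivial modules. A free module has zero $\omega$-homology, and its tensor product with any module is free. So both sides vanish in the remaining cases.
\end{proof}

\begin{defn}\label{def:omegaequiv}
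Let $C$ and $C'$ be $\omega$-complexes over $R$ with one-dimensional $\omega$-homology. We write $C\approx C'$ if there are morphisms $f:C\to C'$ and $g:C'\to C$ which induce isomorphisms on $H_\omega$.
\end{defn}

This is an equivalence relation, and it ignores grading shifts. By Lemma~\ref{lem:kunneth}, it is compatible with tensor products. Since $gf$ is nonzero on a one-dimensional graded vector space, we always have $\deg f+\deg g=0$.

\begin{defn}
An $\omega$-complex over $\F[U]$ is \emph{bilocal} if it satisfies \eqref{eq:normal} and has one-dimensional $\omega$-homology.
\end{defn}

A bilocal complex becomes a reduced almost $\iota$-complex once we choose any degree-preserving lift $\iota$ of $1+\omega$. Every standard complex is bilocal. Indeed, $\partial$ pairs off all the generators except $T_0$, while $\omega$ pairs off all of them except $T_{2n}$. Tensor products of bilocal complexes are bilocal, by the K\"unneth formula and Lemma~\ref{lem:kunneth}.

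\subsection{Algebraic lemmas}

\begin{lem}[{cf.\ \cite[Section 4.4]{GK}}]\label{lem:projection}
Let $h$ be an endomorphism of degree $0$ of an $\omega$-complex $C$ over $\F[U]$. Then some positive power $e=h^N$ satisfies $e^2=e$, and
\[
C=eC\oplus(1+e)C
\]
is a splitting of $\omega$-complexes.
\end{lem}
\begin{proof}
The module $C$ has finitely many homogeneous generators, and each of its graded pieces is a finite set. Hence it has only finitely many endomorphisms of degree $0$, and $h^a=h^{a+p}$ for some $a,p\geq1$. If $N\geq a$ is a multiple of $p$, then $h^{2N}=h^N$.

The images of $e$ and $1+e$ are graded subcomplexes. They are free because $\F[U]$ is a principal ideal domain. Their reductions modulo $U$ are the images of $\widehat e$ and $1+\widehat e$, which are preserved by $\omega$.
\end{proof}

\begin{lem}\label{lem:parity}
Every $\omega$-complex $D$ over $\F[U]$ satisfies
\[
\rank_{\F[U,U^{-1}]}U^{-1}H_*(D)\equiv\dim_\F H_\omega(D)\pmod2.
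\]
\end{lem}
\begin{proof}
The left side is $\rank D-2\rank\partial$, and the right side is $\rank D-2\rank\omega$.
\end{proof}

\subsection{The distinguished summand}

We now show that the two rank-one invariants of a bilocal complex always lie in the same summand of an equivariant splitting. This lets us pass from one to the other.

\begin{prop}\label{prop:transfer}
Let $C$ and $C'$ be bilocal. Let $f:C\to C'$ and $g:C'\to C$ be morphisms with $\deg f+\deg g=0$. The following are equivalent.
\begin{enumerate}
\item Both $f$ and $g$ induce isomorphisms on $U^{-1}H_*$.
\item Both $f$ and $g$ induce isomorphisms on $H_\omega$.
\end{enumerate}
When these hold, $\deg f=\deg g=0$.
\end{prop}
\begin{proof}
The map $gf$ has degree $0$. It therefore acts on $U^{-1}H_*(C)\cong\F[U,U^{-1}]$ by a scalar $\lambda\in\F$, and on $H_\omega(C)\cong\F$ by a scalar $\mu\in\F$. A nonzero homogeneous map between two copies of $\F[U,U^{-1}]$, or two copies of $\F$, is an isomorphism. So (1) is equivalent to $\lambda=1$, and (2) is equivalent to $\mu=1$.

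Let $e=(gf)^N$ be the projection given by Lemma~\ref{lem:projection}. It acts by the same scalars $\lambda$ and $\mu$. The groups $U^{-1}H_*(eC)$ and $H_\omega(eC)$ are the images of $e$ on $U^{-1}H_*(C)$ and $H_\omega(C)$. Their ranks are therefore $\lambda$ and $\mu$, regarded as elements of $\{0,1\}$. Applying Lemma~\ref{lem:parity} to $eC$ gives $\lambda=\mu$.

Finally, suppose that (1) holds. By \eqref{eq:normal}, each of $f$ and $g$ induces a nonzero homogeneous map $\F[U]\to\F[U]$ on homology modulo torsion. Such a map has degree at most $0$. The two degrees sum to zero, so both vanish.
\end{proof}

\begin{cor}\label{cor:equiv}
Two bilocal complexes $C$ and $C'$ are almost locally equivalent if and only if $C\approx C'$.
\end{cor}
\begin{proof}
Both complexes are reduced. Almost local maps between them are thus exactly the morphisms of degree $0$ which induce isomorphisms on $U^{-1}H_*$. Now apply Proposition~\ref{prop:transfer}.
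\end{proof}

\section{Induced splittings from truncation}\label{sec:truncation}

For an $\omega$-complex $C$ over $\F[U]$, let
\[
\tau_LC=C/U^{L+1}C.
\]
This is an $\omega$-complex over $R_L$, with the same $\widehat C$, the same $\omega$, and hence the same $\omega$-homology. The functor $\tau_L$ commutes with tensor products and preserves the relation $\approx$.

\subsection{Truncating a standard complex}

\begin{lem}\label{lem:cut}
If $S$ is a standard complex, then $\tau_LS\approx\tau_L(r_LS)$.
\end{lem}
\begin{proof}
Let $k$ be as in Definition~\ref{def:r}. There is nothing to prove if $k=0$. Otherwise $|b_k|\geq L+1$, so the component of $\partial$ joining $T_{2k-1}$ and $T_{2k}$ vanishes over $R_L$. We obtain a splitting of $\omega$-complexes
\[
\tau_LS=R_L\langle T_0,\dots,T_{2k-1}\rangle\oplus R_L\langle T_{2k},\dots,T_{2n}\rangle.
\]
In the first summand, $\omega$ pairs $T_{2i-2}$ with $T_{2i-1}$ for $1\leq i\leq k$, so the $\omega$-homology is zero. The second summand is $\tau_L(r_LS)$, up to a grading shift. Its inclusion and projection induce isomorphisms on $H_\omega$.
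\end{proof}

\subsection{Lifting morphisms}

For an $\omega$-complex $C$ over $\F[U]$, let $\Ord(C)$ be the least $m\geq0$ such that $U^m$ annihilates the torsion submodule of $H_*(C)$. For a standard complex it equals $\max_i|b_i|$, or $0$ if $n=0$. In particular $\Ord(r_LS)\leq L$. The K\"unneth formula over $\F[U]$ gives
\begin{equation}\label{eq:ord}
\Ord(C\otimes C')\leq\max\{\Ord(C),\Ord(C')\}.
\end{equation}

\begin{lem}\label{lem:lift}
Let $C$ and $C'$ be $\omega$-complexes over $\F[U]$ with $\Ord(C)\leq L$ and $\Ord(C')\leq L$. For every morphism $f:\tau_LC\to\tau_LC'$, there is a morphism $F:C\to C'$ of the same degree with $\widehat F=\widehat f$.
\end{lem}
\begin{proof}
By the structure theorem for free graded complexes over $\F[U]$, the module $C$ has a homogeneous basis $\{x_i,y_i,t_l\}$ with
\[
\partial x_i=U^{k_i}y_i,\qquad\partial y_i=0,\qquad\partial t_l=0.
\]
The hypothesis on $C$ gives $k_i\leq L$. We do not need this basis to be compatible with $\omega$.

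Choose a homogeneous $\F[U]$-linear lift $\tilde f:C\to C'$ of $f$. Since $f$ is a chain map, there is a homogeneous $\F[U]$-linear map $h$ with
\[
\partial\tilde f+\tilde f\partial=U^{L+1}h.
\]
In particular $\partial\tilde f(t_l)=U^{L+1}h(t_l)$. As $C'$ is free, $h(t_l)$ is a cycle, and its homology class is torsion. The hypothesis on $C'$ then gives a homogeneous $s_l\in C'$ with $\partial s_l=U^Lh(t_l)$. Define
\begin{align*}
F(x_i)&=\tilde f(x_i),\\
F(y_i)&=\tilde f(y_i)+U^{L+1-k_i}h(x_i),\\
F(t_l)&=\tilde f(t_l)+Us_l.
\end{align*}
This map is homogeneous of the same degree as $f$. We have $\partial F(t_l)=0$ by the choice of $s_l$, and
\[
\partial F(x_i)=U^{k_i}\tilde f(y_i)+U^{L+1}h(x_i)=U^{k_i}F(y_i).
\]
Applying $\partial$ to this equation and using that $C'$ is free gives $\partial F(y_i)=0$. Hence $F$ is a chain map.

Since $L+1-k_i\geq1$, we have $\widehat F=\widehat f$. In particular, $\widehat F$ commutes with $\omega$.
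\end{proof}

\begin{prop}\label{prop:detect}
Let $C$ and $C'$ be bilocal, with $\Ord(C)\leq L$ and $\Ord(C')\leq L$. If $\tau_LC\approx\tau_LC'$, then $C$ and $C'$ are almost locally equivalent.
\end{prop}
\begin{proof}
Use Lemma~\ref{lem:lift} to lift the two morphisms which give $\tau_LC\approx\tau_LC'$. The map induced by a morphism on $H_\omega$ depends only on its reduction modulo $U$, so the lifts give $C\approx C'$. The claim follows from Corollary~\ref{cor:equiv}.
\end{proof}

\subsection{Proof of the splitting principle}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Let $A$ and $B$ be standard complexes, and let $S$ be the standard complex almost locally equivalent to $A\otimes B$. Both $S$ and $A\otimes B$ are bilocal, so $S\approx A\otimes B$ by Corollary~\ref{cor:equiv}. Using Lemma~\ref{lem:cut} for $S$, $A$ and $B$, we obtain
\[
\tau_L(r_LS)\approx\tau_LS\approx\tau_LA\otimes\tau_LB
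\approx\tau_L(r_LA)\otimes\tau_L(r_LB)=\tau_L(r_LA\otimes r_LB).
\]
The complexes $r_LS$ and $r_LA\otimes r_LB$ are bilocal. By \eqref{eq:ord}, both have $\Ord\leq L$. Proposition~\ref{prop:detect} shows that they are almost locally equivalent. That is,
\[
r_L(A+B)=r_L(A)+r_L(B)\quad\text{in }\Ih.
\]

It is immediate from Definition~\ref{def:r} that
\[
r_0=0,\qquad r_Lr_M=r_{\min(L,M)},\qquad r_L(x)=x\ \text{ for }L\geq\Ord(x).
\]
Set $\pi_L=r_L-r_{L-1}$ for $L\geq1$. These identities give $\pi_L^2=\pi_L$, and $\pi_L\pi_M=0$ for $L\neq M$. They also show that, for each $x$, only finitely many $\pi_L(x)$ are nonzero, and that these sum to $x$. Therefore
\[
\Ih=\bigoplus_{L\geq1}\im\pi_L.
\]

An element $x$ lies in $\im\pi_L$ if and only if $r_L(x)=x$ and $r_{L-1}(x)=0$. For a nontrivial standard complex, the first condition says that every $|b_i|$ is at most $L$. The second says that $|b_n|\geq L$. Hence $\im\pi_L=\Ih_L$.
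\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homs}]
The entry $b_i$ is retained in $r_L(x)$ exactly when $\max_{l\geq i}|b_l|\leq L$. It follows that
\[
\psi_{j,L}=\phi_j\circ r_L-\phi_j\circ r_{L-1}.
\]
This is a homomorphism by Theorem~\ref{thm:splitting} and Theorem~\ref{thm:DHST}(3).

Each index $i$ with $|b_i|=j$ contributes to exactly one $\psi_{j,L}$ with $L\geq j$. This proves (1). It also shows that only finitely many of the $\psi_{j,L}$ are nonzero on a given class, so together they take values in the direct sum.

Write $e_{j,L}$ for the standard basis of $\bigoplus_{1\leq j\leq L}\Z$. Directly from the definition,
\begin{equation}\label{eq:values}
X_L\longmapsto e_{L,L},\qquad
C(+,-j,+,-L)\longmapsto-e_{j,L}-e_{L,L}\quad(j<L).
\end{equation}
These elements generate the direct sum, which proves (2). The first formula shows that $\psi_{j,L}(X_i)=0$ for every $i$ whenever $j<L$. Part (3) now follows from Theorem~\ref{thm:SF}.
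\end{proof}

\begin{rem}
The complexes $C(+,-2,+,-1)$ and $C(+,-1,+,-2)$ have the same values of every $\phi_j$. However, $\psi_{1,2}$ is $0$ on the first and $-1$ on the second. This sensitivity to order is what separates the $Y_n$ from Seifert spaces.
\end{rem}

\section{Topological applications}\label{sec:application}

Let $\mathcal N$ be the set of odd integers $n\geq3$, and let $\{e_n\}$ be the standard basis of $\bigoplus_{n\in\mathcal N}\Z$. By Theorem~\ref{thm:homs}, there is a homomorphism
\[
\Psi:\Th\longrightarrow\bigoplus_{n\in\mathcal N}\Z,\qquad
\Psi(Y)=-\sum_{n\in\mathcal N}\psi_{1,n-1}\bigl(\hh(Y)\bigr)\,e_n.
\]
Since $1<n-1$ for every $n\in\mathcal N$, Theorem~\ref{thm:homs}(3) gives $\Psi(\TAR)=0$. By Theorem~\ref{thm:HHSZ} and the second formula in \eqref{eq:values},
\begin{equation}\label{eq:basis}
\Psi(Y_n)=e_n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
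Let $\Theta'$ be either $\TSF$ or $\TAR$. Then $\Psi$ descends to a homomorphism
\[
\overline\Psi:\Th/\Theta'\longrightarrow\bigoplus_{n\in\mathcal N}\Z.
\]
By \eqref{eq:basis}, the homomorphism $e_n\mapsto[Y_n]$ is a section of $\overline\Psi$. Hence
\[
\Th/\Theta'=\Bigl(\bigoplus_{n\in\mathcal N}\Z\cdot[Y_n]\Bigr)\oplus\ker\overline\Psi,
\]
and the first summand is free on the classes $[Y_n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
By Theorem~\ref{thm:SF}, we may choose $\Sigma_i\in\TSF$ with $\hh(\Sigma_i)=X_i$. Let $P\in\TSF$ be the Poincar\'e sphere, oriented so that $d(P)=2$. It is an L-space, so $\hh(P)=0$. Since $d$ is a homomorphism $\Th\to2\Z$, for each $n\in\mathcal N$ there is an integer $k_n$ such that
\[
Z_n=Y_n+\Sigma_1+\Sigma_{n-1}+k_nP
\]
satisfies $d(Z_n)=0$.

By Theorem~\ref{thm:HHSZ}, $\phi_j(\hh(Y_n))$ equals $-1$ for $j\in\{1,n-1\}$ and $0$ otherwise. On the other hand, $\phi_j(X_i)=\delta_{ij}$. Therefore every $\phi_j\circ\hh$ vanishes on $Z_n$.

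Finally, $\Psi(Z_n)=\Psi(Y_n)=e_n$, so $e_n\mapsto Z_n$ is a section of $\Psi$. Its image is a $\Z^\infty$ summand of $\Th$. This summand is complementary to $\ker\Psi$, which contains $\TAR$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:splitting} reduces the question of whether $\Ih$ is free abelian to the same question for each $\Ih_L$. We do not answer that question here. Nor do we determine which of the $\psi_{j,L}$ with $1<j<L$ are nonzero on homology spheres.
\end{rem}

\end{document}
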